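# Finiteness and asymptotic formula for the spin foam vertex with timelike triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large-spin asymptotic formula for the vertex amplitude of the Conrady–Hnybida spin foam model with timelike triangles. The amplitude converges absolutely for all causal types of tetrahedra and triangles. On wave packets peaked at a Lorentzian 4-simplex, with areas scaled by $\Lambda$, its leading term is $\Lambda^{-12}$ times a sum of two exponentials of the Regge action. The measure factors are Gaussian integrals over orthants, and we prove that both orientations contribute. The formula holds for every 4-simplex without null subsimplices in which each tetrahedron has a spacelike face. It also holds for generic 4-simplices of all other causal types, apart from finitely many values of the Immirzi parameter. Finally, we construct non-geometric boundary data, arbitrarily close to Regge data, whose amplitude decays exactly as $\Lambda^{-13}$.

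## I. Introduction

Spin foam models assign an amplitude to each 4-simplex of a triangulated spacetime. In the Lorentzian EPRL model all tetrahedra are spacelike. The extension of Conrady and Hnybida [1] admits timelike tetrahedra and timelike triangles, the latter carrying continuous series representations of $SU(1,1)$.

The large-spin behavior of the vertex was obtained in [2] for spacelike tetrahedra, and in [3] for timelike tetrahedra with spacelike faces. Liu and Han [4] treated timelike triangles. They identified critical points with simplicial geometries and showed that their phases give the Regge action. They assumed a nondegenerate Hessian and, apart from special cases, a spacelike face in each tetrahedron. Their critical points lie on singularities of the integrand, and they left the measure factor open.

Later work has not closed these gaps. Simão and Steinhaus [5] found a closed form of the integrand, and evidence for non-geometric critical points. Nondegeneracy of the Hessian [6] and finiteness of the vertex [7] were proved when all triangles are spacelike, and both papers leave timelike triangles open. In three dimensions, related difficulties were handled by inserting a Gaussian constraint in the amplitude [8].

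In this paper we derive the asymptotics of the complete vertex integral, including its singular and non-compact regions.

We first state the assumptions. The Immirzi parameter $\gamma$ is positive. All 4-simplices are nondegenerate and have no null edge, triangle or tetrahedron. A tetrahedron is called *all-timelike* if its four faces are timelike. We keep the vertex and the embedding map of [1], but on timelike triangles we use normalized Gaussian wave packets as boundary states. We make no claim about the non-normalizable eigenstates used in [4, 5]. Each timelike face of each tetrahedron carries a sign that selects one of two copies of the continuous series, and $\sigma$ denotes the list of these signs.

Our results are the following.

**Theorem 1.** *For every assignment of causal types, the vertex integral converges absolutely on bounded boundary states, as defined in Sec. II.*

**Theorem 2.** *Let the boundary data be those of a Lorentzian 4-simplex $\Delta$, with Regge action $S_\Delta=\sum_{a<b}A_{ab}\theta_{ab}$. Assume one of the following.*

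- *(a) No tetrahedron is all-timelike.*
- *(b) The causal type is arbitrary, $\gamma$ lies outside a fixed finite set, and the squared edge lengths lie outside a proper algebraic subset depending on $\gamma$.*

*Then*
$$\mathcal A^\sigma=\frac{e^{i\Lambda\varphi}}{\Lambda^{12}}\Big[\mathcal N_+^\sigma e^{i\Lambda S_\Delta}+\iota^\Lambda\mathcal N_-^\sigma e^{-i\Lambda S_\Delta}+O(\Lambda^{-1/2})\Big],\tag{1.1}$$
*where $\varphi\in\mathbb R$, $\iota^4=1$, and $\mathcal N^\sigma_\pm$ is given by (5.3). Both vectors $(\mathcal N_+^\sigma)_\sigma$ and $(\mathcal N_-^\sigma)_\sigma$ are nonzero.*

*If no tetrahedron is all-timelike, regular boundary data (Sec. II) that admit no solution of the bivector equations have amplitude $O(\Lambda^{-\infty})$.*

The last statement fails as soon as one tetrahedron is all-timelike.

**Theorem 3.** *Let $\gamma>0$, and let $\Delta$ be a generic Lorentzian 4-simplex with exactly one all-timelike tetrahedron. Arbitrarily close to its boundary data there are regular data with the same areas for which the bivector equations have no solution, and yet*
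$$\mathcal A^\sigma=\Lambda^{-13}e^{i\Lambda S_0}\big[\mathcal N^\sigma+O(\Lambda^{-1/2})\big],\qquad S_0\in\mathbb R,\quad(\mathcal N^\sigma)_\sigma\ne0 .$$

Section II defines the amplitude, and Sec. III reduces it to its critical points. Section IV determines the critical points of Regge data and their Hessians. Sections V and VI prove Theorems 2 and 3. Theorem 1 and the technical lemmas are proved in the appendices.

## II. Vertex amplitude in terms of SU(1,1) wave packets

### A. Representations

Let $G=SL(2,\mathbb C)$, with Lie algebra $\mathfrak g$. Write $[w,z]=w_1z_2-w_2z_1$ and $\xi\cdot\xi'=\frac12\operatorname{tr}\xi\xi'$. We identify bivectors with $\mathfrak g$ so that a triangle of area $A$ has $B\cdot B=\alpha^2$. Here $\alpha=A$ for a timelike triangle and $\alpha=iA$ for a spacelike one. Put
$$\beta=-\frac{1+i\gamma}{\gamma},\qquad\kappa=\frac{i}{1+i\gamma},\qquad\nu=\beta\alpha=\frac{\rho-in}{2}.\tag{2.1}$$
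The last equation is the simplicity constraint. It gives $n=2A$, $\rho=-n/\gamma$ for timelike triangles, and $n=2A/\gamma$, $\rho=\gamma n$ for spacelike ones.

Tetrahedra are labeled by $a=1,\dots,5$ and triangles by pairs $ab$. Whenever an amplitude is considered, we require $n_{ab}\in\mathbb N$ with $\sum_bn_{ab}$ even. All areas are scaled by an integer $\Lambda=1/h$.

The representation of a triangle acts by $\pi(g)\Psi(z)=\Psi(g^{-1}z)$ on functions satisfying
$$\Psi(\lambda z)=|\lambda|^{-2}e^{2i\Lambda\operatorname{Re}(\nu\log\lambda)}\Psi(z).\tag{2.2}$$
The inner product is $\int(\bar\Psi\Psi')(m+\zeta w)\,d^2\zeta$, for any spinors with $[w,m]=1$.

A spacelike tetrahedron carries the form $\langle w,z\rangle=w^\dagger z$, with stabilizer $SU(2)$. A timelike one carries $\langle w,z\rangle=i[\bar w,z]$, whose stabilizer $SL(2,\mathbb R)$ is conjugate to $SU(1,1)$. The Lie algebra of the stabilizer is $\mathfrak h_a$.

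### B. Boundary states

Boundary data consist of bivectors $F_{ab}\in\mathfrak h_a$ together with eigenspinors,
$$Fm=\alpha m,\qquad Fw=-\alpha w,\qquad[w,m]=1 .$$
For timelike faces $m$ and $w$ are real. For spacelike faces $|\langle m,m\rangle|=1$.

Let $\epsilon_{ab}=\operatorname{sgn}(b-a)$. The data are *regular* if, in each tetrahedron, $\sum_b\epsilon_{ab}F_{ab}=0$, any three $F_{ab}$ are independent, and the eight eigenlines are distinct. Two faces of a nondegenerate tetrahedron share an eigenline only if their common edge is null. Hence the data of our 4-simplices are regular.

Put $j=\Lambda A/\gamma$, and let $x_+^p$ equal $x^p$ for $x>0$ and zero otherwise. On a spacelike face we use the usual embedded coherent state [3, 7], with $j\ge1$:
$$\Psi(m+\zeta w)=\sqrt{\frac{2j+e}{\pi}}\,\big(1+e|\zeta|^2\big)_+^{(i\gamma-e)j-1}.\tag{2.3}$$
Here $e=1$ in a spacelike tetrahedron and $e=-1$ in a timelike one.

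On a timelike face the continuous series has parameter $s=\sqrt{j^2-1/4}$, so that $\varepsilon=s-j=O(h)$. It consists of functions on $\mathbb R^2\setminus\{0\}$ with $\psi(\lambda l)=|\lambda|^{-1+2is}(\operatorname{sgn}\lambda)^{\Lambda n}\psi(l)$. Its two embeddings, labeled by $\sigma=\pm$, are
$$Y_\sigma\psi(z)=\frac{\sqrt s}{\pi}\big(\sigma\langle z,z\rangle\big)_+^{-\frac12+i\varepsilon}\int_{\mathbb{RP}^1}\psi(l)\,|[l,z]|^{-1-2is}e^{i\Lambda n\arg[l,z]}\,|[l,dl]| .\tag{2.4}$$
This map is $SL(2,\mathbb R)$-equivariant and satisfies (2.2). By Frobenius reciprocity, such a map onto functions on one disc is unique up to a factor. It is therefore the map of [1, 4], and $\sqrt s$ has the growth of the normalization in [4]. Its kernel is the closed-form state of [5]. We take $\Psi=Y_\sigma\psi$ with
$$\psi(w+tm)=(2j/\pi)^{1/4}e^{-jt^2}.\tag{2.5}$$

More generally, a boundary state is *bounded* if $\Psi$ is bounded on the unit sphere for each spacelike face, and $\psi$ is bounded on the unit circle for each timelike face. This includes (2.3), (2.5) and all smooth vectors of the continuous series.

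### C. The amplitude

With $g_5=1$, the vertex amplitude is
$$\mathcal A^\sigma=\int_{G^4}\prod_adg_a\prod_{a<b}\big\langle\pi(g_a)\Psi_{ab},\pi(g_b)\Psi_{ba}\big\rangle .\tag{2.6}$$
For $a<b$, parametrize the spinor in the inner product by
$$z_{ab}=g_a(m_{ab}+\zeta_{ab}w_{ab})=\lambda_{ab}\,g_b(m_{ba}+\zeta_{ba}w_{ba}).$$
Let $k=1,\dots,r$ enumerate the ordered pairs $(a,b)$ with timelike triangle, and put $y_k=\operatorname{Im}\zeta_k$. Then (2.6) is an integral over $44+r$ real variables $(g,\zeta,t)$:
$$\mathcal A^\sigma=\Lambda^{10+r/4}\int f\,e^{i\Lambda S}\prod_k(\sigma_ky_k)_+^{-\frac12\pm i\varepsilon_k},\qquad S=\sum_{a<b}\Big[2\operatorname{Re}(\nu_{ab}\log\lambda_{ab})+\phi_{ba}-\bar\phi_{ab}\Big].\tag{2.7}$$
Here
$$\phi=\begin{cases}A(1+ie/\gamma)\log(1+e|\zeta|^2)&\text{spacelike face},\\[2pt]2\operatorname{Re}\big(\nu\log(1-t\zeta)\big)+iAt^2/\gamma&\text{timelike face},\end{cases}\tag{2.8}$$
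so $\operatorname{Im}S\ge0$. Near $\zeta=t=0$ the factor $f$ is smooth in all variables and in $h$. At $\zeta=t=h=0$ it equals
$$f_0=\prod_{a<b}\frac{c_{ab}}{|\lambda_{ab}|^2},\qquad c=\frac{2A}{\pi\gamma}\ \ \text{(spacelike)},\qquad c=\frac{(A/\gamma)^{3/2}}{\sqrt2\,\pi^{5/2}}\ \ \text{(timelike)}.\tag{2.9}$$

The states (2.4) are not square integrable. We measure all states with the norm
$$\|\Psi\|_*=\sup\frac{|\Psi|}{W},\qquad W(z)=|[\bar z,z]|^{-11/20}\|z\|^{-9/10},$$
using the product of the weights for functions of several spinors. Appendix A shows that (2.6) converges when every state is replaced by $W$. Hence terms with $\|\cdot\|_*=O(h^\infty)$ can be dropped. We call them *negligible*.

## III. Analysis of critical points

### A. Phase space support of the states

The generators $\hat p_\xi=ih\,\pi(\xi)$ are semiclassical differential operators on $\mathbb{CP}^1$. Their phase space is the orbit $B\cdot B=\alpha^2$, as in [6]. The phase gradient $2\operatorname{Re}(\nu[w',dz]/[w',z])$ at $z$ corresponds to
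$$B_{z,w'}=\alpha\Big(\frac{2z[w',\cdot\,]}{[w',z]}-1\Big),\tag{3.1}$$
and $\hat p_\xi$ has symbol $p_\xi(B)=2\operatorname{Re}(\beta\,\xi\cdot B)$. Adding a covector at $z$ adds to $B$ a nilpotent matrix with kernel $z$. Points at infinite momentum are thus rays of nilpotent matrices.

We write WF for the semiclassical wavefront set, including infinite momenta, and use the standard calculus of [9, App. E]. Wavefront sets were applied to spin foams in [10], and vectors localized on coadjoint orbits are studied in [11].

For a timelike face let
$$L=\mathbb R\,m[m,\cdot\,]\ \cup\ \mathbb R\,w[w,\cdot\,].$$
These are the two null lines of $\mathfrak h$ orthogonal to $F$. For a spacelike face let $L=\{0\}$.

**Lemma III.1.** *After a negligible change of $\Psi$, the finite points of $\mathrm{WF}(\Psi)$ lie in $F+\kappa L$, and its points at infinite momentum are rays in $\kappa L$.*

The proof is in Appendix B. Only the center $B=F$ of this cross satisfies the classical simplicity constraint.

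### B. Critical equations

A *critical point* is a collection of $g_a\in G$ and $B_{ab}=F_{ab}+\kappa N_{ab}$, with $N_{ab}\in L_{ab}$, satisfying the gluing and closure equations
$$g_aB_{ab}g_a^{-1}=g_bB_{ba}g_b^{-1},\qquad\sum_b\epsilon_{ab}B_{ab}=0 .\tag{3.2}$$
We count critical points modulo $g_a\to\pm g_a$. A critical point is *geometric* if $N=0$. In that case (3.2) are the *bivector equations* of [3, 4], whose solutions are 4-simplices and vector geometries.

Fix a tetrahedron and absorb the signs $\epsilon_{ab}$ into the bivectors. Their Gram matrix is
$$\Gamma(F+\kappa N)=\Gamma(F)+\kappa P(N)+\kappa^2Q(N),\tag{3.3}$$
where $P_{bc}=F_b\cdot N_c+N_b\cdot F_c$ and $Q_{bc}=N_b\cdot N_c$ are real. Closure gives $\sum_bN_b=0$.

Three nilpotents with distinct kernels are independent. So $N=0$ unless the tetrahedron is all-timelike, as observed in [4]. An all-timelike tetrahedron has 16 *branches*, one for each choice of the four kernels. On each branch the solutions form a line $\mathbb RN^\circ$, with all $N_b^\circ\neq0$.

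Let $\chi$ be the cross ratio of the four kernels of a branch. It is determined by $Q(N^\circ)$, because a Gram matrix of rank three fixes the vectors up to $O(3,\mathbb C)=\pm\operatorname{Ad}G$.

We shall use two conditions. Both are empty in case (a) of Theorem 2.

**(G1)** In each all-timelike tetrahedron, no signed sum of the four areas vanishes.

**(G2)** For no choice of branches is there a null configuration on a set $T$ of two or more all-timelike tetrahedra.

A *null configuration* on $T$ consists of nonzero nilpotents $X_{ab}\in\mathfrak g$, for $a\in T$ and $b\ne a$, such that:

- $\sum_bX_{ab}=0$, and the four kernels at $a$ are distinct with cross ratio $\chi_a$;
- $X_{ab}=-X_{ba}$ for $b\in T$;
- $\ker X_{ab}$ is independent of $a$ for $b\notin T$.

**Lemma III.2.** *Assume (G1) and closure. Then $P(N)=0$ implies $N=0$. Moreover, no three of the $B_b$ have a common eigenline.*

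*Proof.* Only all-timelike tetrahedra need an argument. If $P(N)=0$, then $F_b\mapsto N_b$ defines an antisymmetric map of $\mathfrak h$. So $N_b=[\xi,F_b]$ for some $\xi\in\mathfrak h$. Now
$$0=N_b\cdot N_b=4\big((\xi\cdot F_b)^2-A_b^2\,\xi\cdot\xi\big)$$
gives $\xi\cdot F_b=\pm A_b\sqrt{\xi\cdot\xi}$. Closure and (G1) force $\xi\cdot\xi=0$. Then $\xi$ is orthogonal to every $F_b$, so $\xi=0$.

An eigenline of three $B_b$ is an eigenline of the fourth, by closure. The eigenvalues $\pm A_b$ would then sum to zero, contrary to (G1). ∎

### C. Localization of the amplitude

Let $x_{ab}\in\mathbb{CP}^3$ be the matrix $g_a^{-1}g_b$ up to scale. Let $\mathcal X$ be the closure of the set of such $x=(x_{ab})_{a<b}$ in $(\mathbb{CP}^3)^{10}$. It is compact, and at its boundary some $x_{ab}$ has rank one. By continuity, $x_{ba}$ is the adjugate of $x_{ab}$, and $x_{ac}=x_{ab}x_{bc}$ whenever the product is nonzero. If $x_{ab}$ has rank one we call its image $q_{ab}$, so that its kernel is $q_{ba}$.

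The gluing equation extends to $\mathcal X$ as
$$x_{ab}B_{ba}=B_{ab}x_{ab}.\tag{3.4}$$
In rank one it implies that $q_{ab}$ is an eigenline of $B_{ab}$. Both (3.4) and closure are linear in $B$, so they also make sense at infinite momentum.

**Lemma III.3.** *Let $x\in\mathcal X$ and let $U$ be a set of tetrahedra. Replace the product of the states of $U$ by a function $u$ with the same homogeneity and with $\|u\|_*$ polynomially bounded in $\Lambda$. Suppose no point of $\mathrm{WF}(u)$ satisfies closure for all $a\in U$ and (3.4) for all $a,b\in U$. Then the vertex integral, with a smooth cutoff supported near $x$, is $O(h^\infty)$.*

This is also proved in Appendix B.

**Proposition III.4.** *Suppose regular data satisfy (G1) and (G2) and have finitely many critical points, with distinct $x$. Then, up to $O(h^\infty)$, the amplitude is the sum of the integrals (2.7) smoothly cut off to arbitrarily small neighborhoods of the critical points.*

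*Proof.* Take for $u$ the product of the states of $U$. A finite point of $\mathrm{WF}(u)$ has $B_{ab}\in F_{ab}+\kappa L_{ab}$. A point at infinite momentum is the ray of a nonzero family $(\kappa N_{ab})$ with $N_{ab}\in L_{ab}$.

*Stars.* Suppose that for some $a$ all four $x_{ab}$ have rank one, with distinct images. Let $U$ consist of the other four tetrahedra. For distinct $b,c\in U$ the product $x_{ba}x_{ac}$ is nonzero, so $q_{bc}=q_{ba}$. In any solution, three bivectors of each $b\in U$ therefore share an eigenline. Lemma III.2 excludes this at finite momentum. At infinite momentum it is excluded because nonzero $N_{bc}$ have distinct kernels. So Lemma III.3 applies.

At all other $x$ we let $U$ contain all five tetrahedra.

*Infinite momentum.* Suppose there is a solution with $N\ne0$ at the tetrahedron $a_0$. Let $T$ consist of $a_0$ and all $a$ with $x_{a_0a}$ invertible. By (3.4) and closure, every $a\in T$ is all-timelike and has four nonzero $N_{ab}$. For $b\notin T$ we have $\ker N_{ab}=q_{ab}$. If $T=\{a_0\}$, then $x$ is a star. Otherwise $\epsilon_{ab}x_{a_0a}N_{ab}x_{a_0a}^{-1}$, with $x_{a_0a_0}=1$, is a null configuration, contrary to (G2).

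*Finite momentum at the boundary.* Let $x_{ab}$ have rank one, and let $c$ be a third tetrahedron. If $x_{ab}x_{bc}=0$, then $q_{bc}=q_{ba}$. Otherwise $q_{ac}=q_{ab}$. One of these alternatives holds for two of the three values of $c$. So three bivectors at $a$, or three at $b$, would share an eigenline, contrary to Lemma III.2.

Thus Lemma III.3 applies except at the $x$ of a critical point. There we apply it to $u=\prod\Psi-\prod\vartheta\Psi$, where each cutoff $\vartheta$ equals one near the critical value of $\zeta$. A finite partition of unity on $\mathcal X$ gives the claim. Restricting $t$ to a neighborhood of zero is a negligible change, by (2.5). ∎

## IV. Geometric interpretation and Hessian

### A. Geometric critical points

Write $\hat F_{ab}=g_aF_{ab}g_a^{-1}$. The next lemma is known in essence [2, 3, 6]. We need it for subsets of the tetrahedra as well.

**Lemma IV.1.** *For regular data, the gluing equations with $N=0$ among three or more tetrahedra have at most two solutions, up to signs and a common left multiplication. If there are two, then at each of them $[\xi_a-\xi_b,\hat F_{ab}]=0$ for all $a,b$ forces all $\xi_a\in\mathfrak g$ to be equal.*

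*Proof.* Fix $g_1$. The vectors $\hat F_{12},\hat F_{13}$ have no common eigenline, so they span a nondegenerate plane. The data fix the products of $\hat F_{23}$ with both of them and with itself. This leaves two candidates, which are mirror images in that plane. Each determines $\pm g_2$, and then every $\pm g_c$ through $\hat F_{1c}$ and $\hat F_{2c}$.

If there are two solutions, $\hat F_{12},\hat F_{13},\hat F_{23}$ are independent. Since $\xi_a-\xi_b\in\mathbb C\hat F_{ab}$, summing around this triple gives $\xi_1=\xi_2$. Then $\xi_c-\xi_1\in\mathbb C\hat F_{1c}\cap\mathbb C\hat F_{2c}=0$. ∎

The data of $\Delta$ are $F_{ab}=\epsilon_{ab}g_a^{-1}E_{ab}g_a$. Here $E_{ab}=-E_{ba}$ are the oriented triangle bivectors, and $g_a$ maps the reference hyperplane to that of tetrahedron $a$. So $(g_a)$ is a solution.

Let $R_a$ be the reflection in the hyperplane of $a$. It acts on $\mathfrak g$ antilinearly and fixes each $E_{ab}$. Hence
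$$\operatorname{Ad}\tilde g_a=R_5R_a\operatorname{Ad}g_a\tag{4.1}$$
is a second solution. It differs from the first because the $R_a$ are distinct. By Lemma IV.1, these are all the geometric critical points.

### B. Absence of other critical points for Regge data

In case (a) every critical point is geometric. For case (b) we add a third condition.

**(G3)** The ten areas are local coordinates on the space of 4-simplices near $\Delta$.

Appendix D shows that (G1)–(G3) hold outside a proper algebraic subset of the squared lengths.

**Proposition IV.2.** *For all but finitely many $\gamma$, and for squared lengths outside a proper algebraic subset, every critical point of the data of $\Delta$ is geometric.*

*Proof.* Assume (G2) and fix branches. Let $Z$ be the set of complex vectors $(\tau_a)$, indexed by the all-timelike tetrahedra, for which $B_{ab}=F_{ab}+\tau_aN^\circ_{ab}$ solves (3.2) for some $g$. The set $Z$ is constructible and does not depend on $\gamma$. We show that it is bounded, and hence finite.

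Suppose $|\tau|\to\infty$ in $Z$. Divide the Gram matrix of the ten glued bivectors by its norm and pass to a limit. The limit is nonzero and has rank at most three. It is therefore the Gram matrix of vectors $X_{ab}=-X_{ba}$ spanning a nondegenerate subspace of $\mathfrak g$, and these vectors satisfy closure.

At each tetrahedron the limiting Gram matrix is zero or a nonzero multiple of $Q(N^\circ)$. Let $T$ be the set where it is nonzero. For $a\in T$, the $X_{ab}$ are nonzero nilpotents with distinct kernels and cross ratio $\chi_a$. For $a\notin T$, they are null and mutually orthogonal, hence proportional. There are three cases.

- If $|T|\ge2$, we have a null configuration, contrary to (G2).
- If $T=\{a\}$, each $X_{bc}$ with $b,c\neq a$ is proportional to both $X_{ab}$ and $X_{ac}$, so it vanishes. Then closure fails at $b$.
- If $T$ is empty, the nonzero $X_{ab}$ form a graph with no vertex of degree one. Each component has at least three vertices, so there is only one. All $X_{ab}$ are then proportional and the Gram matrix vanishes.

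Each case is a contradiction, so $Z$ is finite.

A non-geometric critical point is a nonzero point of $Z$ whose coordinates are real multiples of $\kappa\propto\gamma+i$. For a given $\Delta$ this happens for finitely many $\gamma$. The pairs $(\Delta,\gamma)$ for which it happens therefore form a semialgebraic set of dimension at most ten. Only finitely many of its slices at fixed $\gamma$ can have dimension ten. Every other slice lies in a proper algebraic subset. ∎

### C. Nondegeneracy of the Hessian

A geometric critical point has $\zeta=t=0$, so it lies on all the singular hypersurfaces $y_k=0$. We need the Hessian $H$ of $S$ to be nondegenerate on every intersection of them.

**Proposition IV.3.** *Consider either geometric critical point of $\Delta$. If some tetrahedron is all-timelike, assume (G1) and (G3). Then the $dy_k$ are independent, and $H$ is nondegenerate on $\{dy_k=0,\ k\in J\}$ for every $J\subset\{1,\dots,r\}$.*

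*Proof.* Suppose $v$ lies in the complexification of this subspace and
$$Hv+\sum_{k\in J}\mu_k\,dy_k=0 .\tag{4.2}$$
Both claims follow if we show that $v=0$ and $\mu=0$.

Pairing with $\bar v$ and using $\operatorname{Im}H\ge0$ gives $(\operatorname{Im}H)v=0$, as in [6]. We may therefore take $v$ and $\mu$ real. By (2.8), $v$ has $\delta\zeta=0$ on spacelike faces and $\delta t=0$ on timelike faces.

The function $\operatorname{Re}S+\sum\mu_ky_k$ is a sum of one term for each ordered pair $(a,b)$. The spinor gradient of that term defines a bivector $B_{ab}$ through (3.1). The $z$ and $g$ components of (4.2) are then the linearizations of (3.2).

On a spacelike face $\delta B=0$. On a timelike face, the $t$ component of (4.2) gives $\operatorname{Re}(\nu\,\delta\zeta)=0$, that is, $\delta\zeta\in\kappa\mathbb R$. If $k\notin J$, then $\delta B=2A\,\delta\zeta\,w[w,\cdot\,]$. If $k\in J$, then $\delta\zeta$ is also real and so vanishes, and $\delta B$ is a fixed nonzero real multiple of $\kappa\mu_k\,m[m,\cdot\,]$. In all cases $\delta B_{ab}=\kappa N_{ab}$ with $N_{ab}\in L_{ab}$, and $N$ satisfies closure.

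If no tetrahedron is all-timelike, this gives $N=0$. Otherwise write $\delta g_a=\xi_ag_a$. The linearized equations are complex linear, so we may divide them by $\kappa$. Thus $\delta g_a=\kappa^{-1}\xi_ag_a$ and $\delta F_{ab}=N_{ab}\in\mathfrak h_a$ solve the linearized bivector equations. The resulting variation of $E_{ab}$ preserves closure, areas, and orthogonality to the normals of $a$ and $b$.

Subtract from it a variation of $\Delta$ that moves the five hyperplanes in the same way. The remainder is orthogonal to both normals, so it has the form $\eta_{ab}E_{ab}$ with $\eta_{ab}=\eta_{ba}$. Closure makes all $\eta_{ab}$ equal, which is a dilation. So the whole variation comes from a variation of $\Delta$. By (G3) it preserves the lengths, and hence the Gram matrices. Therefore $P(N)=0$ at each tetrahedron, and $N=0$ by Lemma III.2.

It follows that $\mu=0$ and all $\delta\zeta=0$. Lemma IV.1 then gives $\xi_a=\xi_5=0$. ∎

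## V. Measure factor and phase difference

### A. Measure factor

For a complex symmetric $r\times r$ matrix $M$ with $\operatorname{Im}M\ge0$ and nonzero principal minors, define
$$\mathcal G_\sigma(M)=\lim_{\delta\downarrow0}\int_{\mathbb R^r}e^{\frac i2y^T(M+i\delta)y}\prod_k(\sigma_ky_k)_+^{-1/2}\,d^ry .\tag{5.1}$$

**Lemma V.1.** *Let $S(x',y)$ be smooth near $0\in\mathbb R^{d-r}\times\mathbb R^r$, with $\operatorname{Im}S\ge0$, $S(0)\in\mathbb R$ and $dS(0)=0$. Suppose its Hessian is nondegenerate on every subspace $\{y_k=0,\ k\in J\}$. Let $H_0$ be its $x'x'$ block and $M$ the Schur complement of $H_0$. If $f$ is smooth in $(x',y,h)$ with small support and $\varepsilon_k=O(h)$ are real, then*
$$\int fe^{i\Lambda S}\prod_k(\sigma_ky_k)_+^{-\frac12+i\varepsilon_k}=\Lambda^{\frac r4-\frac d2}e^{i\Lambda S(0)}\left[\frac{f(0)\,\mathcal G_\sigma(M)}{\sqrt{\det(H_0/2\pi i)}}+O(\Lambda^{-1/2})\right].\tag{5.2}$$
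*Moreover, $\mathcal G_\sigma(M)\ne0$ for at least one $\sigma$.*

The square root is continued from positive definite matrices. The proof is in Appendix C. The factor $\Lambda^{1/4}$ for each singular variable was anticipated in [4].

By Proposition IV.3, the lemma applies at both geometric critical points, with $d=44+r$. Choose coordinates $(x',y)$ in which the measure has unit density at the critical point. The total power of $\Lambda$ is
$$10+\frac r4+\frac r4-\frac{44+r}{2}=-12 .$$
The 16 choices of signs of the $g_a$ contribute equally. Hence the measure factor at each critical point is
$$\mathcal N^\sigma=\frac{16\,\mathcal G_\sigma(M)}{\sqrt{\det(H_0/2\pi i)}}\prod_{a<b}\frac{c_{ab}}{|\lambda_{ab}|^2},\tag{5.3}$$
and it is nonzero for some $\sigma$.

### B. Phase difference

The critical value is $S=2\operatorname{Re}\big(\beta\sum_{a<b}\alpha_{ab}\log\lambda_{ab}\big)$. The difference of the two values was found in [3, 4]. We recover it in the present conventions.

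Put $r_a=\tilde g_ag_a^{-1}$ and $e^{\omega_{ab}}=\tilde\lambda_{ab}/\lambda_{ab}$. Then
$$r_b^{-1}r_a=\exp(\omega_{ab}\hat F_{ab}/\alpha_{ab}),\qquad\operatorname{Ad}(r_b^{-1}r_a)=R_bR_a .$$
Two reflections compose to a rotation or boost through twice the dihedral angle. So, modulo $i\pi/2$, we have $\omega_{ab}=\pm i\theta_{ab}$ for timelike triangles and $\omega_{ab}=\pm\theta_{ab}$ for spacelike ones. Here $\theta_{ab}$ are the real exterior angles, signed so that the Schläfli identity reads $\sum A_{ab}\delta\theta_{ab}=0$.

Under any variation of $\Delta$, closure gives
$$\sum_{a<b}\alpha_{ab}\,\delta\omega_{ab}=\sum_{a<b}\hat F_{ab}\cdot(r_a^{-1}\delta r_a-r_b^{-1}\delta r_b)=0 .$$
The angles fix $\Delta$ up to scale, so the Schläfli identity is the only linear relation among the $\delta\theta_{ab}$. The ten signs $\pm$ therefore agree. Since $\operatorname{Re}(i\beta)=1$,
$$\tilde S-S=\pm2S_\Delta\quad\text{modulo}\quad\sum_{a<b}\frac\pi2n_{ab}\mathbb Z .$$
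This gives the phases in (1.1). In particular $\iota=1$ if all $n_{ab}$ are multiples of four.

Together with Propositions III.4 and IV.2, this proves (1.1). The last statement of Theorem 2 is Proposition III.4 with no critical points. ∎

## VI. Non-geometric critical points

We now prove Theorem 3. Let tetrahedron 5 be the only all-timelike one. Such simplices form a nonempty open set. They occur near the simplex with vertices $(0,\pm1,0,0)$, $(t,0,\pm1,0)$ and $(0,0,0,R)$, where $R\gg t\gg1$.

Condition (G2) is empty here. By *generic* we mean that (G1) and (G3) hold and that the 16 branches have distinct cross ratios. The last condition is generic because the eight eigenlines can be varied independently.

*Deformation of tetrahedra 1–4.* Multiply $E_{12}$ by $1+\eta_1$ and $E_{13}$ by $1+\eta_2$. Restore closure at each $b\le4$ by changing $E_{b5}$ to $E'_{b5}$. Tetrahedra 1–4 stay in their hyperplanes and remain glued to each other. Also $\sum_bE'_{b5}=0$.

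The Gram matrix of four closed vectors with given norms is fixed by the two entries $(\Gamma_{24},\Gamma_{34})$. For the $E'_{b5}$,
$$\operatorname{Im}\Gamma_{24}=\eta_1\operatorname{Im}(E_{12}\cdot E_{45}),\qquad\operatorname{Im}\Gamma_{34}=\eta_2\operatorname{Im}(E_{13}\cdot E_{45}).$$
Both coefficients are nonzero multiples of the 4-volume. By (G3), we can adjust the underlying simplex with $\eta$ so that all ten areas stay fixed. This gives a surface $\Gamma(\eta)\in\mathbb C^2$ which meets $\mathbb R^2$ transversally at $\eta=0$.

*Choice of tetrahedron 5.* Parametrize the nearby real tetrahedra with the same areas by their Gram entries $v\in\mathbb R^2$. Take $N^\circ$ on the branch with kernels $w_{5b}$. By transversality, the equation
$$\Gamma(\eta)=v+\kappa\tau P(N^\circ)+\kappa^2\tau^2Q(N^\circ)\tag{6.1}$$
has a solution $(\eta,v)$ for every small real $\tau$. The vectors $F_{5b}+\kappa\tau N^\circ_b$ and $E'_{b5}$ then have equal Gram matrices and are close to each other, so they are conjugate under $G$. We have constructed regular data with a critical point at which $N=\tau N^\circ$.

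*Uniqueness.* Let $\tau\ne0$ be small, and consider any critical point of these data, with $N'$ at tetrahedron 5. By Lemma IV.1, tetrahedra 1–4 are glued either as above or by the reflected solution. The reflection conjugates the Gram matrix of the $E'_{b5}$.

Note that $\kappa$ and $\kappa^2$ are independent over $\mathbb R$. In the first case (3.3) therefore gives
$$P(N')=\tau P(N^\circ),\qquad Q(N')=\tau^2Q(N^\circ).$$
The second equation fixes the cross ratio, and hence the branch. The first then gives $N'=\tau N^\circ$, by Lemma III.2.

In the reflected case,
$$\kappa P(N')+\kappa^2Q(N')=\bar\kappa\tau P(N^\circ)+\bar\kappa^2\tau^2Q(N^\circ).$$
Thus $P(N')=O(\tau)$, and so $N'=O(\tau)$ by Lemma III.2. Hence
$$P(N')=(\bar\kappa/\kappa)\,\tau P(N^\circ)+O(\tau^2).$$
This is impossible for small $\tau$, since $P$ is real, $P(N^\circ)\ne0$ and $\bar\kappa/\kappa\notin\mathbb R$.

So there is exactly one critical point, and it is not geometric. In particular the bivector equations have no solution.

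*Its contribution.* At this point $t=0$, and the four $\zeta_{5b}$ are small nonzero real multiples of $\kappa$. The four $y_{5b}$ are therefore nonzero. Their weights are smooth nearby, and are nonzero for one choice of the four signs $\sigma_{5b}$.

As $\tau\to0$, the point tends to a geometric critical point of $\Delta$. By continuity and Proposition IV.3, Lemma V.1 applies with $r-4$ singular variables. The power of $\Lambda$ is $-12-4\cdot\frac14=-13$, and the coefficient vector is nonzero. Proposition III.4 completes the proof. ∎

## VII. Conclusion and discussion

The vertex with timelike triangles is finite, and on Regge data it decays with the same power as the EPRL vertex. The singular weights change the measure factor, where a Hessian determinant is multiplied by the orthant integral (5.1). They also allow corrections of relative order $\Lambda^{-1/2}$.

The cross $F+\kappa L$ shows how simplicity is imposed. The embedding map alone does not select $N=0$, but closure does so in any tetrahedron with a spacelike face. With an all-timelike tetrahedron, the non-geometric points suspected in [5] exist. Those constructed here are suppressed by exactly one power of $\Lambda$.

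Several questions remain open. Part (a) of Theorem 2 covers the symmetric $(4,1)$ simplex of causal dynamical triangulations. The symmetric $(3,2)$ simplex violates (G1), so only its generic deformations are covered. We have not decided whether the finite set of exceptional $\gamma$ in part (b) is empty. Finally, all results concern a single vertex, and the sums over internal states on a simplicial complex need further estimates.

## Appendix A: Analysis of singularities and finiteness

For $\|z\|=1$, the integral of $|[l,z]|^{-1}$ over the unit circle is at most $C(1+|\log|[\bar z,z]||)$. Hence
$$\|Y_\sigma\psi\|_*\le C\sqrt s\,\sup_{\|l\|=1}|\psi(l)| .\tag{A1}$$
All bounded states thus have finite norm. To prove Theorem 1 it suffices to replace every state by $W$. Put
$$K(g)=\int_{\mathbb{CP}^1}W(z)\,W(g^{-1}z).$$
We claim that $K\in L^{5/2}(G)$.

Write $g=k_1\operatorname{diag}(e^{\tau/2},e^{-\tau/2})k_2$ with $k_i\in SU(2)$. The Haar measure is proportional to $\sinh^2\tau\,d\tau\,dk_1dk_2$. On the sphere, $W$ is the power $-11/20$ of the absolute height along an axis. The $k_i$ turn the two axes to uniformly distributed directions, with polar cosines $c_i$ and azimuths $\varphi_i$. In the coordinate $e^{u+i\varphi}$,
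$$K=\frac14\int du\,\operatorname{sech}u\,\operatorname{sech}(u-\tau)\int d\varphi\,f_{u,c_1}(\varphi-\varphi_1)\,f_{u-\tau,c_2}(\varphi-\varphi_2),$$
where
$$f_{u,c}(\varphi)=|a+b\cos\varphi|^{-11/20},\qquad a=c\tanh u,\qquad b=\sqrt{1-c^2}\,\operatorname{sech}u .$$

The zeros of $a+b\cos\varphi$ are at worst quadratic. So for $|a|+b=1$,
$$\int f^{10/7}d\varphi\le C\big||a|-b\big|^{-2/7}\le C\big||a|-b\big|^{-11/28}.$$
By homogeneity, for all $u$ and $c$,
$$\|f_{u,c}\|_{10/7}\le C|a^2-b^2|^{-11/40}=C\,|c^2-\operatorname{sech}^2u|^{-11/40}.$$
Rescaling $c$ shows that the $L^{5/2}(dc)$ norm of the right side is at most $C(\operatorname{sech}u)^{-3/20}$.

The $\varphi$ integral is a convolution. Apply Young's inequality $L^{10/7}*L^{10/7}\subset L^{5/2}$ to it, and Minkowski's inequality to the $u$ integral. This gives
$$\|K\|_{L^{5/2}(dk_1dk_2)}\le C\int\big(\operatorname{sech}u\,\operatorname{sech}(u-\tau)\big)^{17/20}du\le C(1+\tau)e^{-17\tau/20}.$$
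Since $\frac52\cdot\frac{17}{20}>2$, the claim follows.

We finish with Christensen's spanning tree argument [12]. Let $K_{ab}=K(g_a^{-1}g_b)=K_{ba}$. Hölder's inequality and invariance of the Haar measure give
$$\int_{G^4}\prod_{a<b}K_{ab}\le\prod_{a=1}^5\Big(\int_{G^4}\prod_{b\ne a}K_{ab}^{5/2}\Big)^{1/5}=\|K\|_{5/2}^{10}<\infty .$$
This proves Theorem 1. ∎

## Appendix B: Microlocal estimates

### 1. Proof of Lemma III.1

The state (2.3) is exponentially small away from $\zeta=0$. After a cutoff it is a smooth Gaussian packet, with wavefront set $\{F\}$.

For a timelike face, let $D_\xi=\hat p_\xi-p_\xi(F)$ with $\xi\in\mathfrak h$. These operators commute with $Y_\sigma$. For $\xi=m[m,\cdot\,]$, $w[w,\cdot\,]$ and $F/A$, they act on $\psi(w+tm)$ as
$$ih\partial_t,\qquad ih(t^2\partial_t+t)+2hst,\qquad-ih(1+2t\partial_t)-2h\varepsilon .$$
On the Gaussian (2.5), each application gains a factor $h^{1/2}$. By (A1),
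$$\|D_{\xi_1}\cdots D_{\xi_\ell}\Psi\|_*=O(h^{\ell/2-3/4}).\tag{B1}$$

For $z=m+\zeta w$, the real matrix $\xi_z=z[\bar z,\cdot\,]+\bar z[z,\cdot\,]$ satisfies $\xi_zz=-2i(\operatorname{Im}\zeta)z$ and $\xi_z\cdot F=2A\operatorname{Re}\zeta$. By (2.2), $D_{\xi_z}$ acts at the point $z$ as multiplication by $-4\operatorname{Re}(\nu\zeta)$.

The function $c=\operatorname{Re}(\nu\zeta)/\|z\|^2$ is smooth on the sphere, and (B1) now gives $\|c^\ell\Psi\|_*=O(h^{\ell/2-3/4})$. Let $\vartheta\in C_c^\infty(\mathbb R)$ equal one near zero. Multiplying $\Psi$ by $\vartheta(c/h^{1/4})$ is then a negligible change, and it preserves (B1). After this change, $\mathrm{WF}(\Psi)$ lies over the circle $c=0$. That circle meets $\mathbb{RP}^1$ only at $m$ and $w$.

The estimate (B1) also holds in $L^1$, and in the sense of distributions because the vector fields are tangent to $\mathbb{RP}^1$. Apply elliptic parametrices for the powers of $\sum D_\xi^2$, summed over a basis of $\mathfrak h$. It follows that $\mathrm{WF}(\Psi)$ lies in the common zero set of the symbols of the $D_\xi$, at infinite momentum as well.

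Write $B=F'+\kappa N$ with $F',N\in\mathfrak h$. For $\xi\in\mathfrak h$ we have $p_\xi(B)=-(2/\gamma)\,\xi\cdot F'$. So $F'=F$ at finite points. The equation $B\cdot B=F\cdot F$ becomes $2F\cdot N+\kappa\,N\cdot N=0$. As $\kappa\notin\mathbb R$, both terms vanish, so $N\in L$.

At infinite momentum $F'=0$, so $N$ is a real nilpotent. Its kernel lies on $c=0$, and again $N\in L$. ∎

### 2. Proof of Lemma III.3

Let $v$ be a smooth function of the spinors of $U$ and of a point of $(\mathbb{CP}^3)^{10}$, supported near $x$. Let $I[v]$ be the vertex integral with $v$ in place of the states of $U$. By Appendix A, $|I[v]|\le Ch^{-c}\sup|v|$ for a fixed $c$. There are two exact identities.

First, each spinor integral is $G$-invariant. For $a<b$ in $U$ and any matrix $\Xi$, let $\xi$ and $\xi'$ be the traceless parts of $x_{ab}\Xi$ and $\Xi x_{ab}$, using a local lift of $x_{ab}$. They are conjugate by $g_a^{-1}g_b$. Let $Z$ be the sum of the generator $\hat p_\xi$ on the conjugated factor $ab$ and the generator $\hat p_{\xi'}$ on the factor $ba$. Then $I[Zv]=0$. The symbol of $Z$ is $\operatorname{Re}\big(\beta\operatorname{tr}\Xi(x_{ab}B_{ba}-B_{ab}x_{ab})\big)$.

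Second, let $C$ be a generator of the diagonal action of $G$ on the four factors of some $a\in U$. Invariance of $dg_a$ gives $I[Cv]=hI[Vv]$. Here $V$ is a constant multiple of the smooth vector field induced on $(\mathbb{CP}^3)^{10}$ by right translation of $g_a$. This includes $a=5$, since the gauge may be fixed at any tetrahedron. The symbol of $C$ is a component of the closure constraint.

Choose bases $C_i$ and $Z_k$ of these operators. By hypothesis $\sum C_i^2+\sum Z_k^2$ is elliptic near $\mathrm{WF}(u)$, uniformly near $x$. Let $\Pi$ be a pseudodifferential operator of order zero, microsupported in this elliptic region and microlocally equal to one near $\mathrm{WF}(u)$. Then $(1-\Pi)u=O(h^\infty)$ in $C^\infty$, so this part is negligible.

Let $O$ be a smooth family of operators of order $-\ell$, supported near $x$ and with microsupport inside that of $\Pi$. The parametrix gives
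$$O=\sum_iC_iO_i+\sum_kZ_kO'_k$$
up to a smoothing error $O(h^\infty)$, where the $O_i$ are families of the same kind of order $-\ell-1$. For smooth $u$, the two identities give
$$I[Ou]=h\,I\Big[\sum_i(V_iO_i)u\Big]+O(h^\infty)\|u\|_{L^1}.$$
Start with $O=\vartheta\Pi$, where $\vartheta$ is the cutoff near $x$. Each step gains one power of $h$ and one derivative. By Sobolev embedding,
$$|I[\vartheta\Pi u]|\le C_\ell\,h^\ell\|u\|_{L^1}\quad\text{for every }\ell .\tag{B2}$$

For general $u$, mollify over $SU(2)$ in each factor at fixed $h$. The mollified functions $u_\delta$ satisfy $\|u_\delta\|_*\le C\|u\|_*$, because local averages of $W$ are bounded by $CW$. They converge to $u$ almost everywhere and in $L^1$. So $I[\vartheta u_\delta]\to I[\vartheta u]$, by Appendix A and dominated convergence. Also $(1-\Pi)u_\delta\to(1-\Pi)u$ uniformly, since the mollifiers form a bounded family of pseudodifferential operators and $1-\Pi$ is smoothing near $\mathrm{WF}(u)$. Applying (B2) to $u_\delta$ and passing to the limit proves the lemma. ∎

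## Appendix C: Stationary phase with singular weights

We prove Lemma V.1. Write $x=(x',y)$ and assume $S(0)=0$.

*Expansion.* Put $\varrho=\Lambda^{-1/2}$ and $x=\varrho X$. This extracts the factor $\Lambda^{r/4-d/2}$ and the phase $\Lambda^{-i\sum\varepsilon_k/2}=1+O(\Lambda^{-1}\log\Lambda)$.

Split the remaining integral by a dyadic partition of unity in $|X|$. On the piece $X=2^\ell\omega$, with $|\omega|\asymp1$, the phase is $4^\ell S_\delta(\omega)$, where $\delta=2^\ell\varrho$ and $S_\delta(\omega)=\delta^{-2}S(\delta\omega)$. This function is smooth up to $\delta=0$, and $\delta$ is small on the support of $f$.

Consider the vector fields $\partial/\partial x'_i$ and $y_k\,\partial/\partial y_k$. If all of them annihilated $S_0$ at some $\omega\ne0$, then $\omega$ would be a zero mode of the Hessian on one of the subspaces in the hypothesis. So $\sum_V|VS_\delta|^2$, summed over these fields, is bounded below for small $\delta$.

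These fields multiply the singular weight by constants, and produce no boundary terms. We can therefore integrate by parts with them any number of times, gaining $4^{-\ell}$ each time. The $\ell$-th piece and its derivatives in $(\varrho,\varepsilon)$ thus decay faster than any power of $2^{-\ell}$.

The sum is consequently smooth up to $\varrho=\varepsilon=0$, and differs from its value there by $O(\varrho)$. That value is $f(0)$ times the integral with quadratic phase. The estimates remain uniform when a small positive imaginary part is added to the Hessian. We may therefore perform the Gaussian integral over $x'$, which gives (5.2). The Schur complement satisfies $\operatorname{Im}M\ge0$, and its principal minors are nonzero by hypothesis.

*Non-vanishing.* We use a dimension count familiar from hypergeometric integrals. For a polynomial $q(y)$ and $p\in\mathbb R^r$, let $\langle q\rangle_\sigma(p)$ be the integral (5.1) with $q\,e^{ip\cdot y}$ inserted. It is smooth in $p$ by the same dyadic estimate. Put $u_k=y_k(My)_k$. Integration by parts gives
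$$\langle u_kq\rangle_\sigma=i\big\langle(\tfrac12+y_k\partial_k+ip_ky_k)q\big\rangle_\sigma .\tag{C1}$$

Since the principal minors are nonzero, the $r$ quadrics $u_k$ have no common complex zero except the origin. By Bézout's theorem, $\mathbb C[y]/(u_1,\dots,u_r)$ has dimension $2^r$. Choose a monomial basis $q_1=1,q_2,\dots,q_{2^r}$, and let $v_\sigma(p)$ be the vector of the moments $\langle q_i\rangle_\sigma$.

Relation (C1) lowers the degree. By induction, every moment is a combination of these $2^r$ moments, with coefficients polynomial in $p$ and independent of $\sigma$. So all $v_\sigma$ solve one linear system $\partial v/\partial p_k=\Omega_k(p)v$ with polynomial coefficients.

Suppose $\sum_\sigma b_\sigma v_\sigma(0)=0$. Uniqueness for the linear system gives $\sum_\sigma b_\sigma\langle1\rangle_\sigma(p)=0$ for all $p$. The functions $\langle1\rangle_\sigma$ are Fourier transforms of nonzero functions on disjoint orthants, so all $b_\sigma$ vanish. Hence the $2^r$ vectors $v_\sigma(0)$ form a basis of $\mathbb C^{2^r}$. Their first components $\mathcal G_\sigma(M)$ cannot all vanish. ∎

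## Appendix D: Genericity of the conditions

*(G3) and (G1).* The Jacobian determinant of the squared areas with respect to the squared lengths is a polynomial. At equal lengths the Jacobian is, up to nonzero factors, the adjacency matrix of the Petersen graph, whose eigenvalues are $3,1,-2$. So (G3) holds outside a proper algebraic subset. The squared areas are then algebraically independent, and the same follows for (G1). It also follows that simplices whose areas obey the quantization condition after rescaling are dense.

*(G2).* A nilpotent with kernel $z$ is a covector at $z\in\mathbb{CP}^1$. Closure says that the four covectors at $a$ annihilate the Möbius vector fields. So together they form a multiple $\mu_a\,d\chi_a$ of the differential of the cross ratio, with $\mu_a\ne0$.

In a null configuration at most three kernels are associated with tetrahedra outside $T$. They are distinct, so we may fix them at standard points. The relations $X_{ab}=-X_{ba}$ then say that $\sum_{a\in T}\mu_a\,d\chi_a=0$ as a form in the remaining points. Thus $(\chi_a)_{a\in T}$ is a critical value of a fixed rational map. By the algebraic Sard theorem it satisfies a fixed nonzero polynomial equation.

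It remains to show that $\chi_1,\dots,\chi_5$ are algebraically independent functions of the squared lengths, for every choice of branches. We allow complex lengths, so that all five are defined.

The eigenlines of a face correspond to its two null directions. So $\chi_a$ is the cross ratio of four points on the conic of null directions of tetrahedron $a$. Changing the sign of $A_{ab}$ exchanges the two null directions of that face. The ten $A_{ab}^2$ are distinct irreducible polynomials, so analytic continuation can change these signs independently. It suffices to prove that the $d\chi_a$ are independent at one point of the continuation.

Label by $a$ the vertex opposite to tetrahedron $a$, with indices modulo 5. Let $e_a$ be the edge joining the vertices $a+3$ and $a+4$, and let $\ell_a$ be its squared length. Approach a point where all five $\ell_a$ vanish and the other five lengths are generic. All triangles and tetrahedra have nondegenerate metric there.

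In tetrahedron $a$, the faces shared with $a+1$ and $a+2$ meet in $e_a$. As $a$ varies, this lists each triangle exactly once. We can therefore choose the signs so that, in these two faces of each $a$, the selected null direction tends to $e_a$. The two selected points on the conic then differ by $\ell_a$ times a nonvanishing factor.

The other two faces of $a$ do not contain the direction $e_a$, and they meet in $e_{a+3}$. Their selected points collide only if both tend to $e_{a+3}$. With a suitable ordering of the four points,
$$\chi_a=\ell_a\,\ell_{a+3}^{\,d_a}\times(\text{nonvanishing holomorphic function}),\qquad d_a\in\{0,1\}.$$
The matrix $\partial\log\chi_a/\partial\log\ell_b$ tends to $\delta_{ab}+d_a\delta_{a+3,b}$. Its determinant is $1+\prod_ad_a\ne0$. This proves the independence, so (G2) holds outside a proper algebraic subset. ∎
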